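# Comma-free codes of even length, and the cost of synchronization under errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $q$-ary comma-free code of length $n$ has at most $q^n/n$ words. Eastman showed in 1965 that this is asymptotically attained for odd $n$. For even $n$, the classical constructions lose a factor of at least $e$. We give explicit codes with $(1-O(\ln^2 n/n))\,q^n/n$ words for all $n$ and $q$. For fixed $q$, we show that codes of comma-free index $\rho$ can have $(1-o(1))q^n/n$ words if and only if $\rho=o(\sqrt{n/\ln n})$. We also determine the optimal rate of binary codes whose index is linear in $n$.

## 1. Introduction

Let $\Sigma=\{0,\dots,q-1\}$, where $q\ge2$. Positions in a word are numbered from $0$, and $w[i,j)=w_i\cdots w_{j-1}$. We write $\operatorname{dist}$ for Hamming distance and $\mu$ for the uniform probability measure on $\Sigma^n$.

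A *splice* of $u,v\in\Sigma^n$ is a word $(uv)[s,s+n)$ with *shift* $1\le s\le n-1$. A code $C\subseteq\Sigma^n$ has *comma-free index at least $\rho$* if every splice of two codewords, not necessarily distinct, is at distance at least $\rho$ from every codeword. Let $M_q(n,\rho)$ be the largest size of such a code, for an integer $\rho\geq1$. Codes of index at least $1$ are *comma-free*, and we put $W_q(n)=M_q(n,1)$.

Taking $u=v$ shows that

$$\text{the } n \text{ cyclic shifts } C_0,\dots,C_{n-1} \text{ of } C \text{ are pairwise at distance at least } \rho. \tag{1}$$

Hence $M_q(n,\rho)\le q^n/n$.

### Previous results

Golomb, Gordon and Welch [5] posed the problem of determining $W_q(n)$ in 1958. They bounded it by the number of primitive necklaces. Eastman [3] proved that this bound is attained for every odd $n$. For even $n$ it is not attained once $q$ exceeds $n^{O(\log n)}$, by Tang, Golomb and Graham [17]. Levenshtein [10] surveys the area.

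For large even $n$, the best lower bounds we know of are about $q^n/(en)$. They are due to [5] for large $q$. For fixed $q$ they come from the prefix-synchronized codes of Gilbert [4] and Guibas and Odlyzko [6]. Non-overlapping codes are comma-free, but they cannot do better. Levenshtein [8] bounded their size by $(1/e+o(1))q^n/n$, and Blackburn [2] recently lowered the constant to the optimal $(q-1)/(qe)$ for fixed $q$.

For larger index, Levenshtein [7] found the order of magnitude of the largest binary codes that synchronize and correct a fixed number of errors. Efficient constructions appear in [11]. For growing $\rho$, the standard construction uses difference systems of sets [9]. Their optimal redundancy is asymptotically $\sqrt{q\rho n/(q-1)}$ symbols, by Tsunoda and Fujiwara [18]. For binary codes of index $\delta n$, this gives rate $1-\sqrt{2\delta}$.

### New results

**Theorem 1.** For all $q\ge 2$ and $n\geq 2$,
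$$W_q(n)\ \ge\ \left(1-O\!\left(\frac{(1+\log_q n)\ln n}{n}\right)\right)\frac{q^n}{n},$$
with an absolute implied constant. Thus $W_q(n)\sim q^n/n$ as $n\to\infty$, uniformly in $q$. In contrast, $\limsup_{q\to\infty} nW_q(n)/q^n<1$ for each fixed even $n$.

The remaining results are, to our knowledge, new for odd lengths as well. Put
$$\Delta=\ln\frac{q^n}{nM_q(n,\rho)},\qquad \tau=\rho\sqrt{\frac{\ln n}{n}}+\frac{\rho^2}{n}.$$

**Theorem 2.** Fix $q$, and let $n\to\infty$ with $\rho=\rho(n)$.

(a) $M_q(n,\rho)\sim q^n/n$ if and only if $\rho=o(\sqrt{n/\ln n})$.

(b) There is $\gamma=\gamma(q)>0$ such that $\Delta=\Theta(\tau)$ uniformly for $\sqrt{n/\ln n}\le\rho\le\gamma n$.

Let $A_q(n,d)$ be the largest size of a code of length $n$ and minimum distance at least $d$.

**Corollary 3.** Fix $q$ and let $1\le d\le\rho=o(\sqrt{n/\ln n})$. The largest code with minimum distance at least $d$ and comma-free index at least $\rho$ has $(1+o(1))A_q(n,d)/n$ words.

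So in this range, synchronization costs $\log_2 n+o(1)$ bits beyond error correction, although $A_q(n,d)$ itself is unknown in general.

For the last result, define
$$\Psi(\lambda)=\int_0^1\ln\cosh(\lambda t)\,dt,\qquad I(\delta)=\sup_{\lambda\ge0}\big(\lambda\delta-\Psi(\lambda)\big).$$

**Theorem 4.** Let $\delta'=\rho/n+5\sqrt{(\ln n)/n}$, where $n\ge 12$. If $\delta'<1/2$, then
$$n\,I\!\left(\frac{(n-1)\rho}{n^2}\right)\ \le\ \ln\frac{2^n}{M_2(n,\rho)}\ \le\ n\,I(\delta')+O(1).$$
In particular, for $0<\delta<1/2$,
$$\lim_{n\to\infty}\frac1n\log_2M_2(n,\lceil\delta n\rceil)=1-\frac{I(\delta)}{\ln2}.$$
Also, $\ln(2^n/M_2(n,\rho))\sim 3\rho^2/(2n)$ when $\rho/\sqrt{n\ln n}\to\infty$ and $\rho/n\to0$.

### Method and credits

Our choice of markers follows Blackburn, Esfahani, Kreher and Stinson [1], who forbid only short overlaps. Their Zero Block and $m$-minimum Constructions use the lexicographically first words as markers and keep these markers out of the ends of codewords. Their upper bounds count cyclic shifts. They do not consider comma-free codes.

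We place the marker at the centre of the codeword and forbid it only near the two ends. This handles shifts close to $n/2$ at a cost of a factor $1-o(1)$. Other shifts are handled by giving the central marker priority over all other markers in the word. Selecting a least window is the idea behind winnowing [15], and centring an extremal letter is a classical device for odd $n$ and large $q$.

To tolerate errors, we replace the zero block by a long window with a surplus of zeros. We replace lexicographic order by a score built from exponential clocks, as in [12, 14]. The converse bounds refine (1) using isoperimetry and Marton's sequential coupling [13].

## 2. Central windows

Write $n=2c+m$, where $c,m\ge1$. For $0\le i\le 2c$, the $i$th *window* of $w\in\Sigma^n$ is $w^{(i)}=w[i,i+m)$. The window $w^{(c)}$ is *central*. A shift $s$ is a *middle shift* if $c<s<c+m$.

**Lemma 5.** Let $C\subseteq\Sigma^n$ and $T:\Sigma^m\to\mathbb R$. Suppose that for all $u,w\in C$ and all $0\le i\le 2c$ with $i\ne c$,
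$$\operatorname{dist}(u^{(i)},w^{(c)})<\rho\quad\Longrightarrow\quad T(u^{(c)})<T(w^{(c)}). \tag{2}$$
Then every splice of two codewords whose shift is not a middle shift is at distance at least $\rho$ from every codeword.

*Proof.* Let $u,v,w\in C$ and $y=(uv)[s,s+n)$, and suppose that $\operatorname{dist}(y,w)<\rho$.

If $s\le c$, then $y^{(c)}=u^{(c+s)}$ and $y^{(c-s)}=u^{(c)}$. Hence
$$\operatorname{dist}(u^{(c+s)},w^{(c)})<\rho\quad\text{and}\quad\operatorname{dist}(w^{(c-s)},u^{(c)})<\rho.$$
Two applications of (2) give $T(u^{(c)})<T(w^{(c)})<T(u^{(c)})$, a contradiction.

If $s\ge c+m$, put $t=n-s\le c$. Then $y^{(c)}=v^{(c-t)}$ and $y^{(c+t)}=v^{(c)}$, and the same argument applies to $v$ and $w$. ∎

## 3. Proof of Theorem 1

### The construction

For the lower bound we may assume that $n$ exceeds a large absolute constant. Let $m$ be the least integer with $m\ge3\log_qn$ and $m\equiv n\pmod 2$. Put $c=(n-m)/2$.

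Let $p_0=16(\ln n)/n$. Choose $z\ge0$ with $q^{-z-1}<p_0\le q^{-z}$, and put
$$a=\lfloor p_0q^{z+1}\rfloor,\qquad p=aq^{-z-1}.$$
Then $1\le a\le q$, $\;p_0/2\le p\le p_0$, and $z+1\le m$.

A *marker* is a word of length $m$ that begins with $z$ zeros followed by a letter less than $a$. Markers have density $p$ and form an initial segment of the lexicographic order. The defining conditions concern individual positions, so
$$x,x'\text{ markers}\quad\Longrightarrow\quad x[0,j)\,x'[j,m)\text{ is a marker for every }j. \tag{3}$$

In this section we define $w^{(i)}$ for every $i\in\mathbb Z_n$ by reading $w$ cyclically. The $m-1$ windows with $2c<i<n$ are *wrapping* windows. Let $C$ consist of the words $w$ such that:

1. $w^{(c)}$ is a marker;
2. $w^{(c)}$ is lexicographically strictly smaller than the other $n-1$ cyclic windows;
3. no wrapping window is a marker.

**The code is comma-free.** By condition 2, implication (2) holds with $\rho=1$ and $T$ the lexicographic rank. So only middle shifts need attention.

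Suppose that $w=(uv)[s,s+n)$ with $u,v,w\in C$ and $s=c+j$, where $1\le j<m$. Then $w$ begins with $u^{(c)}[j,m)$ and ends with $v^{(c)}[0,j)$. Its wrapping window
$$w^{(n-j)}=v^{(c)}[0,j)\;u^{(c)}[j,m)$$
is a marker by (3). This contradicts condition 3.

**The size of the code.** A uniformly random word $w$ has a cyclic shift in $C$ unless one of the following three events occurs.

*Two cyclic windows are equal.* Any pair of windows can be written as $w^{(i)},w^{(i+h)}$ with $1\le h\le n/2$. Since $h+m\le n$, revealing letters in order from position $i$ shows that they are equal with probability $q^{-m}$. The event therefore has probability at most $\binom n2q^{-m}\le1/n$.

*No cyclic window is a marker.* Let $X$ count the markers starting in $\ell=\lceil1/p\rceil$ given consecutive positions. Two starting positions at distance $h$ both give markers with probability at most $pq^{-h}$ if $1\le h\le z$, and with probability $p^2$ if $h>z$. Hence $\mathbb EX^2\le3\ell p+(\ell p)^2$, and
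$$\Pr(X>0)\ge\frac{(\mathbb EX)^2}{\mathbb EX^2}\ge\frac{\ell p}{3+\ell p}\ge\frac14.$$
The variable $X$ depends on $\ell+z$ consecutive letters, and $w$ contains at least $np/2$ disjoint blocks of that length. So the event has probability at most $(3/4)^{np/2}\le e^{-np/8}\le1/n$.

*Some $w^{(i)}$ is the strictly least window, and $w^{(i+h)}$ is a marker for some $c<h<c+m$.* Put $r=c-m+1$. Let $F_i$ be the event that $w^{(i)}$ is strictly smaller than $w^{(i+j)}$ for all $0<|j|\le r$. The events $F_0,\dots,F_r$ are disjoint and equally likely, so $\Pr(F_i)\le1/(r+1)$. For $c<h<c+m$, the window $w^{(i+h)}$ uses none of the letters on which $F_i$ depends. The event therefore has probability at most
$$\frac{n(m-1)p}{r+1}\le3mp.$$

Combining the three bounds gives
$$\frac{n|C|}{q^n}\ \ge\ 1-\frac2n-\frac{48\,(3\log_qn+2)\ln n}{n}.$$

### Fixed even length

Let $n=2k$. To a set of $n$ letters $a_1<b_1<\dots<a_k<b_k$, associate the necklace of $a_1\cdots a_kb_1\cdots b_k$. By Ramsey's theorem, there is $L=L(n)$ such that every $n$-colouring of the $n$-subsets of an $L$-set has a monochromatic $2n$-subset.

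Suppose that a comma-free code $C$ meets the necklace of every $n$-subset of some set of $L$ letters. Colour each $n$-subset by the rotation that lies in $C$. Take a monochromatic $2n$-set and split it into $k$ consecutive groups of four letters.

The common rotation has the form $xy$ with $|x|=|y|=k$, where $\{x_j,y_j\}=\{a_i,b_i\}$. Both $i$ and the order of $x_j,y_j$ depend only on $j$. List the $i$th group as $x^0_j,x^1_j,x^2_j,x^3_j$, in increasing order if $x_j<y_j$ and in decreasing order otherwise. Then $x^0x^1$, $x^1x^2$ and $x^2x^3$ all lie in $C$. The second is a splice of the other two, a contradiction.

By double counting, for $q\ge L$ every comma-free code misses at least $\binom qn/\binom Ln$ primitive necklaces. Hence $\limsup_{q\to\infty} nW_q(n)/q^n<1$. ∎

## 4. Theorem 2: the construction

Throughout this section, $q$ is fixed and $n=2c+m$ with $m\le n/3$. Put
$$\beta=12\sqrt{\frac{q\ln n}{m}}+\frac{36q\rho}{m},\qquad\Lambda=e^{\beta\rho},$$
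and assume that $\beta\le1$.

### A random score

For $x\in\Sigma^m$, define a probability distribution on $\Sigma^m$ by
$$Q_x(z)=\frac{e^{-\beta\operatorname{dist}(x,z)}}{(1+(q-1)e^{-\beta})^m}.$$
Let $(E_z)_{z\in\Sigma^m}$ be independent exponential variables of mean $1$, and set
$$T(x)=\min_z\frac{E_z}{Q_x(z)}.$$
The triangle inequality gives
$$T(y)\le e^{\beta\operatorname{dist}(x,y)}\,T(x). \tag{4}$$

**Lemma 6.** Let $1\le N\le n$, and let $y_1,\dots,y_{N-1}\in\Sigma^m$ each be at distance at least $m/4$ from $x$. Then
$$\Pr\big(T(y_i)>\Lambda T(x)\text{ for all }i\big)\ \ge\ \frac{1-1/n}{\Lambda N}.$$

*Proof.* The sum $\sum_z\sqrt{Q_x(z)Q_y(z)}$ factors over coordinates. A coordinate where $x$ and $y$ agree contributes $1$. A coordinate where they differ contributes
$$1-\frac{(1-e^{-\beta/2})^2}{1+(q-1)e^{-\beta}}\ \le\ 1-\frac{\beta^2}{9q}.$$
Let $G=\{z:Q_x(z)>\Lambda Q_{y_i}(z)\text{ for all }i\}$. Then
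$$1-Q_x(G)\le\sum_i\sum_z\sqrt{\Lambda Q_x(z)Q_{y_i}(z)}\le n\exp\!\left(\frac{\beta\rho}2-\frac{\beta^2m}{36q}\right)\le\frac1n.$$
The last step holds because $\beta^2m/(72q)$ is at least $2\ln n$ and also at least $\beta\rho/2$.

Put $R(z)=\max\{Q_x(z)/\Lambda,\,Q_{y_1}(z),\dots,Q_{y_{N-1}}(z)\}$, so that $\sum_zR(z)\le N$. The minimizer $z^*$ of $E_z/R(z)$ is almost surely unique, and its distribution is proportional to $R$. Thus $\Pr(z^*\in G)\ge Q_x(G)/(\Lambda N)$.

If $z^*\in G$, then for all $i$ and $z$,
$$\Lambda T(x)\le \frac{E_{z^*}}{R(z^*)}<\frac{E_z}{Q_{y_i}(z)}.$$
The strict inequality follows from uniqueness when $z\ne z^*$, and from the definition of $G$ when $z=z^*$. ∎

### The code

The *surplus* $\sigma(x)$ of a word $x$ is its number of zeros minus $|x|/q$. It is additive under concatenation, and changing one letter changes it by at most $1$.

Fix $\theta\ge2$ and put $H=\theta\sqrt m$. Let $C$ consist of the words $w\in\Sigma^n$ such that:

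- (i) $\sigma(w^{(c)})\ge H+\rho$;
- (ii) every prefix and every suffix of $w$ of length at most $m$ has surplus at most $H/2$;
- (iii) $T(w^{(i)})>\Lambda T(w^{(c)})$ whenever $0\le i\le 2c$, $\;i\ne c$ and $\sigma(w^{(i)})>H$.

**The code has index at least $\rho$.** Let $u,w\in C$ and $i\neq c$, with $\operatorname{dist}(u^{(i)},w^{(c)})<\rho$. By (i) for $w$, we have $\sigma(u^{(i)})>H$. By (4) and (iii) for $u$,
$$\Lambda T(w^{(c)})\ge T(u^{(i)})>\Lambda T(u^{(c)}).$$
So (2) holds, and Lemma 5 applies.

At a middle shift, the central window of a splice is a suffix of one codeword followed by a prefix of another. By (ii), its surplus is at most $H$. By (i), it is at distance at least $\rho$ from the central window of any codeword.

**The size of the code.** For a uniformly random $x\in\Sigma^m$, put
$$p_+=\Pr(\sigma(x)\ge H+\rho),\qquad p_-=\Pr(\sigma(x)>H).$$
Let $w\in\Sigma^n$ be uniformly random and independent of $T$. Let $\mathcal E$ be the event that $w$ satisfies (i) and (ii), and that $\operatorname{dist}(w^{(i)},w^{(c)})\ge m/4$ for all $i\neq c$.

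Since $c\ge m$, conditions (i) and (ii) are independent. Each letter contributes variance at most $1/4$ to the surplus. By Kolmogorov's maximal inequality, (ii) fails with probability at most $2/\theta^2$.

For $i\ne c$, revealing letters from left to right shows that $\operatorname{dist}(w^{(i)},w^{(c)})$ is binomial with parameters $m$ and $1-1/q$, even if the windows overlap. By Hoeffding's inequality, it is less than $m/4$ with probability at most $e^{-m/8}$. Hence
$$\Pr(\mathcal E)\ge(1-2/\theta^2)\,p_+-ne^{-m/8}. \tag{5}$$

Let $N(w)$ count the windows of surplus greater than $H$. On $\mathcal E$, these include the central window. Fewer than $2m$ windows meet the central window, and each other window is independent of it. Therefore
$$\mathbb E[N\mathbf 1_{\mathcal E}]\le p_+(2m+np_-).$$
Lemma 6 and the Cauchy–Schwarz inequality give
$$\mathbb E_T\,\mu(C)\ \ge\ \frac{1-1/n}{\Lambda}\,\mathbb E\!\left[\frac{\mathbf 1_{\mathcal E}}N\right]\ \ge\ \frac{1-1/n}{\Lambda}\cdot\frac{\Pr(\mathcal E)^2}{\mathbb E[N\mathbf 1_{\mathcal E}]}.$$
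Some realization of $T$ does at least as well as the average. So, provided that $\Pr(\mathcal E)>0$,
$$e^{-\Delta}\ \ge\ \Big(1-\frac1n\Big)\,e^{-\beta\rho}\left(\frac{\Pr(\mathcal E)}{p_+}\right)^2\frac{p_+}{p_-+2m/n}. \tag{6}$$

**Sufficiency in (a).** Let $\rho=o(\sqrt{n/\ln n})$. Fix $\theta\ge2$ and $0<\varepsilon<1/3$, and take $m\sim\varepsilon n$ with $m\equiv n\pmod2$. Then $\beta\to0$, $\;\beta\rho\to0$ and $\rho=o(\sqrt m)$. By the central limit theorem, $p_+$ and $p_-$ tend to the same limit $g>0$, which depends only on $q$ and $\theta$. From (5) and (6),
$$\liminf_{n\to\infty} e^{-\Delta}\ge\Big(1-\frac2{\theta^2}\Big)^2\frac g{g+2\varepsilon}.$$
Letting $\varepsilon\to0$ and then $\theta\to\infty$ shows that $\Delta\to0$.

**The upper bound on $\Delta$ in (b).** Take $\theta=2$ and $m\sim n/4$ with $m\equiv n\pmod2$. By the central limit theorem, there are $\kappa>0$ and $\ell_0\ge1$ such that a random word of any length $\ell\ge\ell_0$ has surplus at least $\sqrt\ell$ with probability at least $\kappa$.

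Put $k=\lceil2(H+\rho)^2/m\rceil=O(1+\rho^2/n)$. If $\gamma$ is small and $n$ is large, a window splits into $k$ blocks, each of length at least $\max\{\ell_0,m/(2k)\}$. Since $k\sqrt{m/(2k)}\ge H+\rho$, we get
$$p_+\ge\kappa^k=\exp\big(-O(1+\rho^2/n)\big).$$
Decreasing $\gamma$ if necessary, we have $\beta\le1$ and $ne^{-m/8}\le p_+/4$. Then (5) gives $\Pr(\mathcal E)\ge p_+/4$, and (6) gives
$$\Delta\le\beta\rho+O(1+\rho^2/n)=O(1+\tau).$$
In the range of (b) we have $\tau\ge1$, so $\Delta=O(\tau)$.

## 5. Theorem 2: the converse

We need a vertex-isoperimetric inequality of a known type (compare Talagrand [16]). We include a proof. For $B\subseteq\Sigma^n$, let $\partial B$ be the set of points of $B$ that have a Hamming neighbour outside $B$.

**Lemma 7.** If $\mu(B)=e^{-K}$ with $2\le K<\infty$, then
$$\frac{|\partial B|}{|B|}\ge\frac1{4q}\sqrt{\frac Kn}.$$

*Proof.* Let $X$ be uniform on $B$, and put $b=|\partial B|/|B|>0$. For $0\le t<n$, define
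$$b_t=\Pr\big(X\in\partial B\mid X[0,t)\big),\qquad p_t(a)=\Pr\big(X_t=a\mid X[0,t)\big).$$
Changing letter $t$ from $a$ to $a'$ preserves the prefix of length $t$. It sends the points of $B\setminus\partial B$ with $t$th letter $a$ injectively into $B$. Hence $p_t(a)-p_t(a')\le b_t$, and so $|p_t(a)-1/q|\le b_t$. It follows that
$$\sum_ap_t(a)\ln(qp_t(a))\le q\sum_a(p_t(a)-1/q)^2\le q^2b_t^2.$$

Let $S$ be the first $t$ with $b_t>2b$, and let $S=n$ if there is none. The sequence $(b_t)$ is a nonnegative martingale of mean $b$, so $\Pr(S=n)\ge1/2$ by Doob's inequality. Put
$$Y=\sum_{t<S}\ln(qp_t(X_t)).$$
The event $\{t<S\}$ is determined by $X[0,t)$, so $\mathbb EY\le4q^2b^2n$.

On $\{S=n\}$ we have $Y=K$. On $\{S<n\}$, the possible values $y$ of $X[0,S)$ form a prefix-free set. Write $P(y)$ for the probability that $X$ begins with $y$. The inequality $x\ln x\ge-1/e$ and Kraft's inequality give
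$$\mathbb E[Y\mathbf 1_{S<n}]=\sum_yP(y)\ln\big(q^{|y|}P(y)\big)\ge-\frac1e\sum_yq^{-|y|}\ge-\frac1e.$$
Thus $4q^2b^2n\ge K/2-1/e\ge K/4$. ∎

Now let $n\ge8$, and let $C$ be a nonempty code of index at least $\rho\ge3$. Put $r=\lfloor(\rho-1)/2\rfloor\ge\rho/4$. Let $B_j$ be the set of words within distance $j$ of $C$, and put $K_j=-\ln\mu(B_j)$.

By (1), the $n$ cyclic shifts of $B_r$ are disjoint. So $K_j\ge\ln n\ge2$ for $j\le r$. Since $B_{j-1}\subseteq B_j\setminus\partial B_j$, Lemma 7 gives, for $1\le j\le r$,
$$K_{j-1}\ge K_j+\frac{\sqrt{K_j}}{4q\sqrt n},\qquad\text{and hence}\qquad\sqrt{K_{j-1}}\ge\sqrt{K_j}+\frac1{12q\sqrt n}.$$
Summing over $j$, we obtain
$$\ln\frac{q^n}{|C|}\ \ge\ \left(\sqrt{\ln n}+\frac{\rho}{48q\sqrt n}\right)^2.$$
Therefore $\Delta\ge\tau/(48q)^2$ whenever $\rho\ge3$. This proves necessity in (a) and the lower bound in (b), and completes the proof of Theorem 2. ∎

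**Proof of Corollary 3.** Suppose that $C$ has minimum distance at least $d$ and index at least $\rho\ge d$. By (1), the union of its cyclic shifts has $n|C|$ words and minimum distance at least $d$. So $|C|\le A_q(n,d)/n$.

Conversely, Theorem 2(a) gives a code $C$ of index at least $\rho$ with $\mu(C)=(1-o(1))/n$. Let $D\subseteq\mathbb Z_q^n$ have minimum distance at least $d$ and size $A_q(n,d)$. A uniformly random translate of $D$ meets $C$ in $|D|\mu(C)$ words on average. Every such intersection has both required properties. ∎

## 6. Proof of Theorem 4

Use the alphabet $\{-1,+1\}$. The relative entropy of a letter of mean $b$ with respect to a uniform letter is
$$\varphi(b)=\tfrac{1+b}2\ln(1+b)+\tfrac{1-b}2\ln(1-b).$$
We use the Legendre inequality
$$yb\le\varphi(b)+\ln\cosh y,\qquad\text{with equality when }b=\tanh y. \tag{7}$$

### The converse

Let $C$ be a nonempty code of index at least $\rho$, and put $K=\ln(2^n/|C|)$. We generate words $X^0,\dots,X^{n-1}$ together, one position at a time, with $X^j$ uniform on the cyclic shift $C_j$.

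At step $t$, let $b^j_t$ be the mean of letter $t$ over the words of $C_j$ that begin with $X^j[0,t)$. Draw one fresh uniform variable $U_t\in(0,1)$. For every $j$, set $X^j_t=+1$ exactly when $U_t\le(1+b^j_t)/2$.

Given the past, $X^i_t\ne X^j_t$ with probability $|b^i_t-b^j_t|/2$. By (1),
$$\binom n2\rho\le\frac12\sum_t\mathbb E\sum_{i<j}|b^i_t-b^j_t|.$$
By the chain rule for entropy, $\sum_t\mathbb E\,\varphi(b^j_t)=K$ for each $j$.

Sort the numbers $b^j_t$ as $b_{t,0}\le\dots\le b_{t,n-1}$, and put $x_k=(2k+1-n)/n$. Then
$$\sum_{i<j}|b^i_t-b^j_t|=n\sum_kx_kb_{t,k}.$$
So for every $\lambda\ge0$, inequality (7) gives
$$\lambda(n-1)\rho\le\sum_t\mathbb E\sum_k\lambda x_kb_{t,k}\le nK+n\sum_k\ln\cosh(\lambda x_k).$$
The $x_k$ are the midpoints of $n$ equal subintervals of $[-1,1]$. By convexity, the last sum over $k$ is at most $n\Psi(\lambda)$. Dividing by $n$ and optimizing over $\lambda$ gives $K\ge nI((n-1)\rho/n^2)$.

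### The construction

The derivative $\Psi'(\lambda)=\int_0^1t\tanh(\lambda t)\,dt$ increases continuously from $0$ to $1/2$. Choose $\lambda$ with $\Psi'(\lambda)=\delta'$. Read position indices modulo $n$.

Let $\xi_0,\dots,\xi_{n-1}$ be independent and uniform on $[-1,1]$, and put $b_t=\tanh(\lambda\xi_t)$. For $t\ne t'$ we have $\mathbb E[\operatorname{sgn}(\xi_t-\xi_{t'})\mid\xi_t]=\xi_t$. Together with the equality case of (7), this gives
$$\mathbb E|b_t-b_{t'}|=2\,\mathbb E[\xi_tb_t]=2\delta',\qquad\mathbb E\,\varphi(b_t)=\lambda\delta'-\Psi(\lambda)=I(\delta').$$

We claim that some outcome satisfies both
$$\sum_t|b_t-b_{t+s}|\ge2\delta'n-4\sqrt{n\ln n}\quad(1\le s<n) \tag{8}$$
and
$$\sum_t\varphi(b_t)\le(n+2)I(\delta'). \tag{9}$$
Changing one $\xi_t$ changes a sum in (8) by at most $4$. By McDiarmid's inequality, each inequality in (8) fails with probability at most $n^{-2}$. By Markov's inequality, (9) fails with probability at most $n/(n+2)$. These probabilities sum to less than $1$, which proves the claim. Fix such an outcome.

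Put $\epsilon_{s,t}=\operatorname{sgn}(b_t-b_{t+s})$. Let $C$ consist of the words $w$ for which, for each $1\le s<n$, the three sums
$$\sum_{t=0}^{n-1}\epsilon_{s,t}(w_t-b_t),\qquad\sum_{t=0}^{n-s-1}\epsilon_{s,t}(w_{t+s}-b_{t+s}),\qquad\sum_{t=n-s}^{n-1}\epsilon_{s,t}(w_{t+s}-b_{t+s})$$
have absolute value at most $2\sqrt{n\ln n}$.

Let $u,v,w\in C$ and $y=(uv)[s,s+n)$. Apply the three bounds to $w$, $u$ and $v$ respectively. With (8), they give
$$2\operatorname{dist}(w,y)\ge\sum_t\epsilon_{s,t}(w_t-y_t)\ge\sum_t|b_t-b_{t+s}|-6\sqrt{n\ln n}\ge2\rho.$$
So $C$ has index at least $\rho$.

Let $\nu$ be the product measure under which letter $t$ has mean $b_t$. By Hoeffding's inequality, each of the $3(n-1)$ conditions fails with $\nu$-probability at most $2/n^2$. Hence $\nu(C)\ge1-6/n$. The data-processing inequality for relative entropy gives
$$\nu(C)\ln\frac1{\mu(C)}-\ln2\ \le\ D(\nu\,\|\,\mu)=\sum_t\varphi(b_t).$$
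By (9) and the bound $I(\delta')\le\max\varphi=\ln2$, we conclude that $\ln(1/\mu(C))\le nI(\delta')+O(1)$.

The limit in Theorem 4 follows because $I$ is finite and convex, hence continuous, on $(0,1/2)$. Finally, $\Psi'(\lambda)\sim\lambda/3$ and $\Psi(\lambda)\sim\lambda^2/6$ as $\lambda\to0$. So $I(\delta)\sim3\delta^2/2$ as $\delta\to0$, which gives the last assertion. ∎

## 7. What remains open

We have not determined the exact value of $W_q(n)$ for even $n$. The codes in Theorems 2 and 4 are obtained probabilistically, and we give no efficient encoders. The coupling in Section 6 is optimal for all pairs at each step because the alphabet is binary. We do not know the optimal rate at linear index for $q\ge3$.

## References

1. S. R. Blackburn, N. N. Esfahani, D. L. Kreher and D. R. Stinson, Constructions and bounds for codes with restricted overlaps, arXiv:2211.10309.
2. S. R. Blackburn, A tight upper bound on non-overlapping codes, arXiv:2611.21913.
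3. W. L. Eastman, On the construction of comma-free codes, *IEEE Trans. Inform. Theory* 11 (1965), 263–267.
4. E. N. Gilbert, Synchronization of binary messages, *IRE Trans. Inform. Theory* 6 (1960), 470–477.
5. S. W. Golomb, B. Gordon and L. R. Welch, Comma-free codes, *Canad. J. Math.* 10 (1958), 202–209.
6. L. J. Guibas and A. M. Odlyzko, Maximal prefix-synchronized codes, *SIAM J. Appl. Math.* 35 (1978), 401–418.
7. V. I. Levenshtein, Bounds for codes ensuring error correction and synchronization, *Probl. Peredachi Inf.* 5:2 (1969), 3–13.
8. V. I. Levenshtein, Maximum number of words in codes without overlaps, *Probl. Peredachi Inf.* 6:4 (1970), 88–90.
9. V. I. Levenshtein, One method of constructing quasilinear codes providing synchronization in the presence of errors, *Probl. Peredachi Inf.* 7:3 (1971), 30–40.
10. V. I. Levenshtein, Combinatorial problems motivated by comma-free codes, *J. Combin. Des.* 12 (2004), 184–196.
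11. M. Levy and E. Yaakobi, Mutually uncorrelated codes for DNA storage, *IEEE Trans. Inform. Theory* 65 (2019), 3671–3691.
12. C. T. Li and V. Anantharam, A unified framework for one-shot achievability via the Poisson matching lemma, *IEEE Trans. Inform. Theory* 67 (2021).
13. K. Marton, A simple proof of the blowing-up lemma, *IEEE Trans. Inform. Theory* 32 (1986), 445–446.
14. G. L. Miller, R. Peng and S. C. Xu, Parallel graph decompositions using random shifts, *Proc. SPAA*, 2013.
15. S. Schleimer, D. S. Wilkerson and A. Aiken, Winnowing: local algorithms for document fingerprinting, *Proc. SIGMOD*, 2003.
16. M. Talagrand, Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem, *Geom. Funct. Anal.* 3 (1993), 295–314.
17. B. Tang, S. W. Golomb and R. L. Graham, A new result on comma-free codes of even word-length, *Canad. J. Math.* 39 (1987), 513–526.
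18. Y. Tsunoda and Y. Fujiwara, The asymptotics of difference systems of sets for synchronization and phase detection, arXiv:2409.10646.
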